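\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Invertible harmonic mappings onto arbitrary Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the parametrizations of an arbitrary simple closed curve
whose harmonic extension to the disk is invertible. The criterion consists of
linear inequalities attached to the concave points of the curve, and it
requires no regularity. We also disprove a conjecture of Kalaj on the boundary
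Jacobian, and prove a corrected form of it.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $B$ be the open unit disk, let $\gamma\subset\R^2$ be a simple closed
curve and let $D$ be the bounded component of $\R^2\setminus\gamma$. Each
homeomorphism $\Phi:\partial B\to\gamma$ determines one mapping
$U\in C^2(B;\R^2)\cap C(\overline B;\R^2)$ such that
\begin{equation}\label{dirichlet}
\Delta U=0\ \text{ in } B,\qquad U=\Phi\ \text{ on }\partial B .
\end{equation}
We call $U$ \emph{invertible} if it is a homeomorphism of $\overline B$ onto
$\overline D$. By Lewy's theorem \cite{Lewy}, it is then a diffeomorphism of
$B$ onto $D$. Our purpose is to recognize from $\Phi$ whether $U$ is
invertible.

The subject starts from the following result \cite{Rado,Kneser,Choquet}, for
which see also \cite[Chapter 3]{Duren}.

\begin{theorem}[Rad\'o, Kneser, Choquet]\label{rkc}
The mapping $U$ is invertible whenever $D$ is convex.
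\end{theorem}

Choquet showed that every non-convex curve has a parametrization for which
this conclusion fails. Alessandrini and Nesi \cite{AN09} therefore asked for a
description of all the good parametrizations of a given curve, and found it in
the smooth case.

\begin{theorem}[Alessandrini, Nesi]\label{an}
Suppose that $\Phi$ is an orientation preserving $C^1$ diffeomorphism and that
$U\in C^1(\overline B;\R^2)$. Then $U$ is a diffeomorphism of $\overline B$
onto $\overline D$ exactly when $\det DU>0$ on $\partial B$.
\end{theorem}

The regularity has since been lowered in two directions. Kalaj \cite{K1,K2}
gave a sufficient condition for Lipschitz data and Dini smooth curves.
Kovalsky, Aigerman, Daubechies, Kazhdan, Lu and Steinerberger \cite{KADKLS}
treated piecewise $C^1$ data for which $U$ has a continuous, nonvanishing
normal derivative. For general $\Phi$, invertibility is known to be equivalent
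to the inclusion $U(B)\subset D$, by Kneser's argument, and to the injectivity
of $U$ near each boundary point \cite[Theorem 1.7]{AN09}. Both conditions,
however, ask for information on $U$ inside the disk.

We give an explicit criterion, in terms of $\Phi$ alone, which is valid for
every curve and every parametrization. It involves only the following points
of $\gamma$.

\begin{definition}\label{concave}
Let $Q\in\partial D$ and let $\nu$ be a unit vector. We say that $(Q,\nu)$ is
a \emph{concave pair} if, for some $\varepsilon>0$,
\begin{equation}\label{halfdisk}
\{p\in\R^2:\ 0<|p-Q|<\varepsilon,\ \nu\cdot(p-Q)\ge0\}\subset D .
\end{equation}
\end{definition}

For a concave pair $(Q,\nu)$ and $P=\Phi^{-1}(Q)$ we put
\begin{equation}\label{Lambda}
\Lambda(P,\nu)=\frac1\pi\int_{\partial B}
\frac{\nu\cdot(\Phi(\zeta)-\Phi(P))}{|\zeta-P|^2}\,|d\zeta| .
\end{equation}
The integrand is nonpositive near $P$. Hence the integral has a definite value
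in $[-\infty,+\infty)$, however rough $\Phi$ may be.

\begin{theorem}\label{main}
Let $\Phi$ be any homeomorphism of $\partial B$ onto any simple closed curve
$\gamma$. The solution $U$ of \eqref{dirichlet} is invertible \emph{if and
only if}
\begin{equation}\label{criterion}
\Lambda(\Phi^{-1}(Q),\nu)\ge0\qquad\text{for every concave pair }(Q,\nu).
\end{equation}
\end{theorem}

\begin{remark}\label{compare}
A convex domain has no concave pairs, so Theorem \ref{main} contains Theorem
\ref{rkc}. Under the assumptions of Theorem \ref{an}, the vector $\nu$ of a
concave pair is the inner normal, and $\det DU(P)=|\Phi'(P)|\,\Lambda(P,\nu)$
by Lemma \ref{hopf} below. Here $\Phi'=\partial\Phi/\partial\theta$. Thus
Theorem \ref{an} follows as well, and for invertibility it is enough to have
$\det DU\ge0$ over the concave points. These may form a very small part of the
set $\gamma\setminus\partial\,{\rm co}(D)$ which is tested in
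\cite[Theorem 5.2]{AN09}. For a polygon they are just the reflex vertices, see
Corollary \ref{polygon}.

The integral \eqref{Lambda}, with $\nu$ the inner normal, is a multiple of the
function whose positivity on all of $\partial B$ is assumed in \cite{K1,K2}.
The special role of reflex vertices is known for discrete harmonic mappings,
from the work of Gortler, Gotsman and Thurston \cite{GGT}, see also
\cite{KADKLS}.
\end{remark}

Our second result concerns the Jacobian itself. When $\gamma$ is rectifiable,
$DU$ has nontangential limits almost everywhere on $\partial B$. Taking $\Phi$
orientation preserving, Kalaj conjectured that $U$ is a diffeomorphism of $B$
onto $D$ if and only if
\begin{equation}\label{ae}
\det DU\ge0\qquad\text{almost everywhere on }\partial B .
\end{equation}
The conjecture is stated for Dini smooth curves in \cite{K1} and for all
rectifiable curves in \cite{K2}. Let us say that $\gamma$ is \emph{Lipschitz
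at} $Q$ if, near $Q$ and in suitable Cartesian coordinates, $D$ is the region
above the graph of a Lipschitz function.

\begin{theorem}\label{jacobian}
Let $\Phi$ be an orientation preserving homeomorphism of $\partial B$ onto a
rectifiable simple closed curve $\gamma$.

{\rm(a)} Suppose that $\Phi'\ne0$ almost everywhere. Then $U$ is invertible if
and only if \eqref{ae} holds and $\Lambda(\Phi^{-1}(Q),\nu)\ge0$ for those
concave pairs $(Q,\nu)$ such that $\gamma$ is not Lipschitz at $Q$. In
particular, for a Lipschitz domain $D$, invertibility is equivalent to
\eqref{ae}.

{\rm(b)} Suppose that $\gamma$ is a $C^1$ curve with inner normal $N$. With no
further assumption on $\Phi$, the mapping $U$ is invertible if and only if
$N(\Phi)\cdot\partial_rU\le0$ almost everywhere on $\partial B$.
\end{theorem}

Neither of the two qualifications in (a) can be omitted, and the conjecture is
false in both its forms.

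\begin{theorem}\label{counter}
There are orientation preserving homeomorphisms $\Phi$ of each of the
following kinds for which \eqref{ae} holds and $U$ is not invertible.

{\rm(a)} $U$ is a quadratic polynomial, and $\det DU>0$ at all points of
$\partial B$ but one, which corresponds to an inward cusp of $\gamma$.

{\rm(b)} $\Phi$ is absolutely continuous and $\gamma$ is of class
$C^{1,\alpha}$ for some $\alpha>0$.
\end{theorem}

Let us describe the method and the plan of the paper. Like Kneser, and like
\cite{AN09}, we rule out critical points of the functions $\nu\cdot U$. When
$\nu\cdot\Phi$ has finitely many local extrema, critical points can be counted
by the relations of Morse and Heins \cite{Morse}, see also \cite{AM,HMW}. In
our setting there may be infinitely many extrema for every $\nu$. We replace
the count by an extremal problem for pairs of crossing curves, suggested by
the pairing of extrema in persistent homology \cite{ELZ}.

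Section \ref{classical} recalls some standard tools. Section \ref{prelim}
contains the topological argument, which ends with Theorem \ref{topological}.
Theorems \ref{main} and \ref{jacobian} are proved in Section \ref{proofs}.
In Section \ref{variations} we treat polygons, boundary data which are only
monotone, and equations with measurable coefficients in multiply connected
domains. Section \ref{examples} contains the proof of Theorem \ref{counter}.

\section{Classical tools}\label{classical}

We identify $\R^2$ with $\mathbb C$. We use freely Fatou's theorems on
nontangential limits, and the fact that a holomorphic function with positive
real part has finite nonzero nontangential limits almost everywhere
\cite[Chapters I--III]{Garnett}. The first lemma is a form of Hopf's Lemma.

\begin{lemma}\label{hopf}
Let $w\in C(\overline B)$ be harmonic in $B$. Suppose that $P\in\partial B$,
$w(P)=0$, and $w\le0$ on an arc of $\partial B$ around $P$. Then
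\begin{equation}\label{hopf.eq}
\limsup_{B\ni z\to P}\frac{w(z)}{1-|z|}=\lim_{r\to1}\frac{w(rP)}{1-r}
=\frac1\pi\int_{\partial B}\frac{w(\zeta)}{|\zeta-P|^2}\,|d\zeta| .
\end{equation}
If $w\not\equiv0$, this quantity is negative if and only if $P$ is a local
maximum point of $w$ in $\overline B$.
\end{lemma}

\begin{proof}
By Poisson's formula,
\[
\frac{w(z)}{1-|z|}=\frac{1+|z|}{2\pi}\int_{\partial B}
\frac{w(\zeta)}{|\zeta-z|^2}\,|d\zeta| .
\]
The integrand is uniformly bounded from above for $z$ near $P$. So Fatou's
Lemma bounds the upper limit by the last term of \eqref{hopf.eq}. Since
$r|\zeta-rP|^{-2}$ increases to $|\zeta-P|^{-2}$ as $r\uparrow1$, monotone
convergence gives the radial limit. If \eqref{hopf.eq} is negative, then
$w\le0$ near $P$. Conversely, if $w\le0$ near $P$ and $w\not\equiv0$, then
$w<0$ at the nearby points of $B$, and the radial limit is negative by Hopf's
boundary point lemma.
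\end{proof}

In the rest of this section and in the next one, $D$ may be any bounded domain
whose boundary consists of finitely many disjoint simple closed curves. By the
Schoenflies theorem, $\overline D$ is a topological surface with boundary.
Definition \ref{concave} applies without change.

\begin{lemma}[Monodromy]\label{monodromy}
Let $W\in C(\overline D;\R^2)$ be the identity on $\partial D$ and locally
injective in $D$. Then $W$ is a homeomorphism of $\overline D$ onto itself.
\end{lemma}

\begin{proof}
The local degree of $W$ is constant in $D$, and equals $1$ or $-1$. Hence a
point $p\notin\partial D$ has $|\deg(W,D,p)|=|\deg({\rm id},D,p)|$ preimages.
This number is $1$ for $p\in D$ and $0$ for $p\notin\overline D$. The open set
$W(D)$ is thus contained in $\overline D$, and therefore in $D$.
\end{proof}

By a \emph{curve} we now mean a path in $\overline D$ which either is closed
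or joins two distinct points of $\partial D$. We write $\partial\alpha$ for
the set of endpoints of $\alpha$. Whenever the two ends of a path coincide, we
regard it as closed and set $\partial\alpha=\emptyset$.

Two curves with $\partial\alpha\cap\partial\beta=\emptyset$ have a mod $2$
\emph{intersection number} $I(\alpha,\beta)$. One pushes them into $D$,
keeping the endpoints fixed, puts them in general position and counts the
crossings. If $D$ is simply connected, $I(\alpha,\beta)=1$ just means that
there are four endpoints and that they alternate along $\partial D$. We need
the following standard properties.

\begin{itemize}
\item[(I1)] $I(\alpha,\beta)$ is invariant under homotopies in $\overline D$
which fix the endpoints.
\item[(I2)] It is unchanged if $\alpha$ is prolonged, from an endpoint to
another point of $\partial D$, by a path which misses $\beta$ or which lies in
$\partial D\setminus\partial\beta$.
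\item[(I3)] If $\beta$ runs once along an arc of $\partial D$, it is the
number of endpoints of $\alpha$ on this arc, mod $2$.
\item[(I4)] It vanishes if the curves can be made disjoint by a homotopy
\emph{in the plane} which fixes the endpoints, and during which neither curve
contains an endpoint of the other. In particular, it vanishes if both curves
are closed.
\end{itemize}

\section{Preliminary results}\label{prelim}

Following \cite{Morse}, we call $u\in C(\overline D)$ \emph{pseudoharmonic}
if around each point of $D$ there is a topological coordinate $\zeta$,
vanishing at that point, in which $u=c+\re\zeta^n$ with $n\ge1$. The point is
a \emph{saddle} if $n\ge2$. A nonconstant harmonic function composed with a
homeomorphism is pseudoharmonic, and its saddles correspond to the critical
points.

Such a function has no local extrema in $D$. Consequently, every point of
$\{u>c\}$ can be joined to $\partial D$ by a path in $\{u>c\}$, and likewise
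for $\{u<c\}$. Unless otherwise stated, local extrema are understood relative
to $\overline D$.

\begin{definition}\label{cross}
Let $u\in C(\overline D)$ and $-\infty\le a<b\le+\infty$. An
$(a,b)$-\emph{cross} for $u$ is a pair of curves $(\alpha,\beta)$ such that
\begin{gather*}
u>a\ \text{ on }\alpha,\qquad u\ge b\ \text{ on }\partial\alpha,\\
u<b\ \text{ on }\beta,\qquad u\le a\ \text{ on }\partial\beta,
\end{gather*}
and $I(\alpha,\beta)=1$.
\end{definition}

\begin{lemma}\label{linear}
A linear function $\ell(p)=\nu\cdot p$, $|\nu|=1$, has no cross.
\end{lemma}

\begin{proof}
Suppose that $(\alpha,\beta)$ is an $(a,b)$-cross. By (I4) we may assume that
one of the curves has endpoints, so that $a$ or $b$ is finite. If $b=+\infty$,
then $\alpha$ is closed and can be translated far away in the direction $\nu$.
The case $a=-\infty$ is similar. If both are finite, move the points of
$\alpha$ in the direction $\nu$ until they lie in $\{\ell\ge b\}$, and those
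of $\beta$ in the direction $-\nu$ until they lie in $\{\ell\le a\}$. In every
case the endpoints stay fixed, $\alpha$ stays in $\{\ell>a\}$, $\beta$ stays
in $\{\ell<b\}$, and the final curves are disjoint. Thus $I(\alpha,\beta)=0$
by (I4), a contradiction.
\end{proof}

\begin{lemma}\label{saddle}
If a pseudoharmonic function $u$ has a saddle, then there is a pair of curves
which is a cross for all continuous functions uniformly close to $u$.
\end{lemma}

\begin{proof}
Write $u=c+\re\zeta^n$ near the saddle. Let $\alpha$ consist of two short
segments issuing from $\zeta=0$ with arguments $0$ and $2\pi/n$, and let
$\beta$ consist of two with arguments $\pm\pi/n$. Continue both ends of
$\alpha$ to $\partial D$ in $\{u>c\}$, and both ends of $\beta$ in $\{u<c\}$.
The curves meet only at the saddle, where they cross, so $I(\alpha,\beta)=1$.
For $a<c<b$ close enough to $c$, all the inequalities of Definition
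\ref{cross} hold strictly.
\end{proof}

\begin{lemma}\label{maximal}
If $u\in C(\overline D)$ has a cross, then among the intervals $(a,b)$ for
which $u$ has an $(a,b)$-cross there is one which is maximal under inclusion.
\end{lemma}

\begin{proof}
By Zorn's Lemma it suffices to consider $(a_n,b_n)$-crosses
$(\alpha_n,\beta_n)$ with $a_n\downarrow a$ and $b_n\uparrow b$, and to find
an $(a,b)$-cross. Passing to a subsequence, we may assume that either all the
$\alpha_n$ are closed, or their endpoints converge to points where $u\ge b$.
We arrange the analogous property for $\beta_n$. Fix $c\in(a_1,b_1)$. For
large $n$ we can prolong $\alpha_n$ to the limits of its endpoints by arcs of
$\partial D\cap\{u>c\}$, and $\beta_n$ by arcs of $\partial D\cap\{u<c\}$. By
(I2) the result is an $(a,b)$-cross.
\end{proof}

We call a unit vector $\nu$ \emph{generic} if the restriction of $\nu\cdot p$
to $\partial D$ takes distinct values at distinct local extremum points. In
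that case all these extrema are strict.

\begin{lemma}\label{generic}
Almost every unit vector is generic.
\end{lemma}

\begin{proof}
Take a countable family of closed arcs $A\subset\partial D$ whose interiors
form a base of $\partial D$. Consider the Lipschitz functions
$\max_{p\in A}\xi\cdot p$ and $\min_{p\in A}\xi\cdot p$ of $\xi\in\R^2$. For
almost every $\xi$ they are all differentiable at $\xi$, and any two of them
which agree at $\xi$ have the same gradient there. Fix such a $\xi$, and let
$Q$ be a local extremum point of $\xi\cdot p$ on $\partial D$. One of our
functions touches $\eta\mapsto\eta\cdot Q$, from one side, at $\eta=\xi$. It
therefore has value $\xi\cdot Q$ and gradient $Q$ at $\xi$. So the value
determines $Q$, and $\xi/|\xi|$ is generic.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{key}
Let $\nu$ be generic, let $\ell(p)=\nu\cdot p$, and let $u$ be pseudoharmonic
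with $u=\ell$ on $\partial D$. If $u$ has a cross, then there is
$Q\in\partial D$ such that either $(Q,\nu)$ is concave and $u$ has a local
maximum at $Q$, or $(Q,-\nu)$ is concave and $u$ has a local minimum at $Q$.
\end{proposition}

\begin{proof}
Suppose that there is no such point. A local maximum point $Q$ of $u$ is a
strict local maximum point of $\ell|_{\partial D}$. So, for small
$\varepsilon$, the connected set on the left of \eqref{halfdisk} misses
$\partial D$. It is not contained in $D$, hence it misses $\overline D$.
Arguing in the same way for minima, we obtain:
\begin{equation}\label{transfer}
\begin{gathered}
\text{every local maximum (minimum) point of $u$ is}\\
\text{a strict local maximum (minimum) point of $\ell$ in $\overline D$.}
\end{gathered}
\end{equation}

Let $(a,b)$ be a maximal interval as in Lemma \ref{maximal}. By (I4), $a$ and
$b$ are not both infinite. Replacing $u,\nu$ by $-u,-\nu$ if necessary, we
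assume that $b<+\infty$.

\smallskip
\emph{Step 1. There is a local maximum point $M_+$ of $u$, with $u(M_+)=b$,
such that $M_+\in\partial\alpha$ for every $(a,b)$-cross $(\alpha,\beta)$.
If $a>-\infty$, there is likewise a local minimum point $M_-$, with
$u(M_-)=a$, which always belongs to $\partial\beta$.}

By genericity, $u$ has at most one local maximum point at level $b$. Suppose
that $(\alpha,\beta)$ is an $(a,b)$-cross and that no endpoint of $\alpha$ is
such a point. Choose $c\in(a,b)$ with $c>\max_\beta u$. From each endpoint of
$\alpha$ at level $b$ we can move within $\{u>c\}$ to a point where $u>b$, and
then reach $\partial D$ within $\{u>b\}$. These paths miss $\beta$. By (I2),
prolonging $\alpha$ along them gives an $(a,b')$-cross for some $b'>b$. This
contradicts maximality. The statement on $M_-$ is symmetric.

\smallskip
\emph{Step 2. We have $a>-\infty$. Moreover there is a curve $\beta_*$ such
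that $u<b$ and $\ell<b$ on $\beta_*$, $\ell=a$ on $\partial\beta_*$, and
$I(\alpha,\beta_*)=1$ for every $(a,b)$-cross $(\alpha,\beta)$.}

Let $(\alpha,\beta)$ be an $(a,b)$-cross, and let $\Gamma$ be the component of
$\partial D\cap\{\ell>a\}$ which contains $M_+$. If $\ell>b$ at some point of
$\Gamma$, we can prolong $\alpha$ from $M_+$ to that point along $\Gamma$. By
(I2) we get an $(a,b)$-cross of which $M_+$ is not an endpoint, contrary to
Step 1. So $\ell\le b$ on $\Gamma$, and genericity gives
\begin{equation}\label{below}
\ell<b\qquad\text{on }\Gamma\setminus\{M_+\}.
\end{equation}

Suppose that $\Gamma$ is a whole component of $\partial D$. The points
$M_++t\nu$, for small $t>0$, lie outside the simple closed curve $\Gamma$ by
\eqref{below}, and outside $\overline D$ by \eqref{transfer}. So $\Gamma$ is
the outer boundary of $D$. Then $M_+$ is the only point of $\overline D$ where
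$\ell\ge b$. This is impossible, because $\alpha$ has a second endpoint.

Therefore $\Gamma$ is an open arc whose ends, possibly coincident, lie at
level $a$. In particular $a>-\infty$. Let $\beta_*$ run along
$\overline\Gamma$, except that a small subarc around $M_+$ is pushed slightly
into $D$. At the points of $D$ near $M_+$ we have $\ell<b$ by
\eqref{transfer}. At these points we also have $u<b$, since $u\le b$ near
$M_+$ and $u$ has no local maximum in $D$. Together with \eqref{below}, this
gives the required inequalities. Finally, for any $(a,b)$-cross, $M_+$ is the
only endpoint of $\alpha$ on $\overline\Gamma$. Hence $I(\alpha,\beta_*)=1$ by
(I1) and (I3).

\smallskip
\emph{Step 3.} Since $a$ is finite, Step 2 also applies to $-u$. It gives a
curve $\alpha_*$ such that $u>a$ and $\ell>a$ on $\alpha_*$, $\ell=b$ on
$\partial\alpha_*$, and $I(\alpha_*,\beta)=1$ for every $(a,b)$-cross
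$(\alpha,\beta)$ for $u$. By Step 2, $(\alpha,\beta_*)$ is itself such a
cross. Thus $I(\alpha_*,\beta_*)=1$, and $(\alpha_*,\beta_*)$ is an
$(a,b)$-cross for $\ell$. This contradicts Lemma \ref{linear}.
\end{proof}

\begin{theorem}\label{topological}
Let $W\in C(\overline D;\R^2)$ be the identity on $\partial D$, and let
$\nu\cdot W$ be pseudoharmonic for every unit vector $\nu$. Suppose that
\begin{equation}\label{nomax}
\text{for no concave pair $(Q,\nu)$ does $\nu\cdot W$ have a local maximum at
$Q$.}
\end{equation}
Then none of the functions $\nu\cdot W$ has a saddle. Conversely,
\eqref{nomax} holds if $W$ is a homeomorphism of $\overline D$ onto itself.
\end{theorem}

\begin{proof}
If $\nu_0\cdot W$ has a saddle, then $\nu\cdot W$ has a cross for all $\nu$
near $\nu_0$, by Lemma \ref{saddle}. By Lemma \ref{generic} we may take $\nu$
generic. Proposition \ref{key} then contradicts \eqref{nomax}, either for
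$\nu$ or for $-\nu$.

For the converse, let $(Q,\nu)$ be concave. The points $W^{-1}(Q+t\nu)$ tend
to $Q$ as $t\downarrow0$, and $\nu\cdot W$ takes the value $\nu\cdot Q+t$ at
them.
\end{proof}

\section{Proofs of the main Theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $\Phi$ to a homeomorphism $\Psi:\overline B\to\overline D$ by the
Schoenflies theorem, and set $W=U\circ\Psi^{-1}$. Then $W$ is the identity on
$\gamma$. The harmonic functions $\nu\cdot U$ are nonconstant, so the
functions $\nu\cdot W$ are pseudoharmonic. Lemma \ref{hopf}, applied to
$w=\nu\cdot(U-Q)$, shows that \eqref{criterion} is equivalent to
\eqref{nomax}.

If $U$ is invertible, \eqref{nomax} holds by Theorem \ref{topological}. If
\eqref{nomax} holds, the same theorem gives $\nabla(\nu\cdot U)\ne0$ in $B$
for every $\nu$, that is, $\det DU\ne0$ in $B$. Then $W$ is locally injective
in $D$, and $U$ is invertible by Lemma \ref{monodromy}.
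\end{proof}

To prove Theorem \ref{jacobian} we must pass from an inequality valid almost
everywhere to an inequality at one given point. This is a local question, and
we study it in the half-plane $H=\{y>0\}$. We write $H_s=H\cap\{|z|<s\}$.
Derivatives at boundary points are nontangential limits. By conformal mapping,
the first equality in \eqref{hopf.eq} and the last statement of Lemma
\ref{hopf} hold at the origin of $H_s$, with $y$ in place of $1-|z|$ and the
imaginary axis in place of the radius.

\begin{proposition}\label{local}
Let $u,v\in C(\overline H)$ be bounded and harmonic in $H$, with
$u(0)=v(0)=0$, and let $L,r>0$. Assume that

{\rm(i)} on $(-r,r)$, $u$ is strictly increasing, $Lu+v$ and $Lu-v$ are
nondecreasing, and $v(x)<0$ for $x\ne0$;

{\rm(ii)} for almost every $x\in(-r,r)$ there is $\lambda\in(-L,L)$ such that
$v_x=\lambda u_x$ and $v_y\ge\lambda u_y$ at $x$.

\noindent Then $v$ does not have a local maximum at $0$ in $\overline H$.
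\end{proposition}

\begin{proof}
Suppose that it does. By Lemma \ref{hopf} there is $\delta>0$ such that
$v\le-2\delta y$ near $0$. We shall modify $(u,v)$ into a mapping of $H_s$
with nonnegative Jacobian and negative degree. The radius $s$ will be reduced
finitely many times.

\smallskip
\emph{Step 1.} Each of the functions $Lu\pm v$ is the sum of the Poisson
integral of a bounded nondecreasing function and of a harmonic function which
vanishes on $(-r,r)$. The first summand has nonnegative $x$-derivative, and
the second extends across $(-r,r)$ by odd reflection. Hence there is $K>0$
such that $(Lu\pm v)_x>-LKy$ in $H_s$. Put
\[
\hat u=u+Kxy,\qquad \hat v=v+\delta y,
\]
and introduce the holomorphic functions
\[
F=\hat u_x-i\hat u_y,\qquad G=\hat v_x-i\hat v_y,\qquad F_\pm=LF\pm G .
\]
The boundary values of $\hat u,\hat v$ are those of $u,v$. In $H_s$ we have
$\hat v\le-\delta y$ and $\re F_\pm>0$, and therefore $\re F>0$.

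\smallskip
\emph{Step 2. We claim that $\im(G/F)\le Cy$ in $H_s$, for some $C>0$.}

Take $s<\delta/(KL)$. At almost every $x\in(-s,s)$, condition (ii) gives
\[
T:=\hat v_y-\lambda\hat u_y\ge\delta-KL|x|>0,\qquad G=\lambda F-iT,
\]
and so
\[
\frac{F_+}{L+\lambda}=F-\frac{iT}{L+\lambda},\qquad
\frac{F_-}{L-\lambda}=F+\frac{iT}{L-\lambda}.
\]
Almost everywhere these two numbers are nonzero and have the same nonnegative
real part, and the first has the smaller imaginary part. With arguments taken
in $[-\pi/2,\pi/2]$, the harmonic function $\eta=\arg F_+-\arg F_-$ thus has
nonpositive limits almost everywhere on $(-s,s)$. Since $|\eta|<\pi$, it is at
most $\pi$ times the harmonic measure of the semicircle. After reducing $s$ we
obtain $\eta\le C_1y\le\pi/2$ in $H_s$, with $C_1>0$. Now
\[
\im\frac GF=L\,\im\frac{F_+-F_-}{F_++F_-}
=\frac{2L\,|F_+|\,|F_-|\sin\eta}{|F_++F_-|^2}.
\]
This is nonpositive where $\eta\le0$. Where $0<\eta\le\pi/2$ the denominator
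is at least $2|F_+||F_-|$, so the quotient is at most $L\eta$. The claim
follows with $C=LC_1$.

\smallskip
\emph{Step 3.} Let $f$ be holomorphic with $\re f=\hat u$, so that $f'=F$.
Interior gradient estimates give $F=O(1/y)$ and $f=O(\log(1/y))$ near $0$.
Hence $y\im f$ tends to $0$ at the real axis, and $f$ has a primitive $g$
which is continuous on $\overline{H_s}$, with $g(0)=0$. The harmonic function
\[
w=\re(zf-g)=x\hat u-y\im f-\re g
\]
is continuous on $\overline{H_s}$ and satisfies $w_x-iw_y=zF$. On the real
axis,
\[
w(x)=xu(x)-\int_0^xu(t)\,dt\ge0,
\]
because $u$ is increasing. On the imaginary axis we have
$w_y(iy)=-y\,\hat u_x(iy)\to0$ as $y\to0$, by the gradient estimate and the
continuity of $\hat u$ at $0$. Thus $w(iy)=o(y)$. Lemma \ref{hopf}, applied to
$-w$, shows that $-Cw\le\delta y/2$ in $H_s$ for small $s$.

Set $V=\hat v-Cw$. Then $V(0)=0$ and $V<0$ on
$\overline{H_s}\setminus\{0\}$. Since $V_x-iV_y=G-CzF$, Step 2 gives
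\begin{equation}\label{positive}
\det D(\hat u,V)=-|F|^2\,\im\Big(\frac GF-Cz\Big)\ge0\qquad\text{in }H_s .
\end{equation}
Choose $\varepsilon>0$ such that $V<-\varepsilon$ on the closed semicircle.
The image of $\partial H_s$ under $(\hat u,V)$ meets the ray
$\{0\}\times[-\varepsilon,+\infty)$ only for $z=0$, and there it crosses from
left to right. So $(\hat u,V)$ has degree $-1$ with respect to the point
$(0,-\varepsilon)$. This is incompatible with \eqref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobian}]
Let $U$ be invertible. Then $\det DU>0$ in $B$ by Lewy's theorem, which gives
\eqref{ae}, and \eqref{criterion} holds by Theorem \ref{main}. In case (b), at
almost every $P\in\partial B$ we have
\[
U(rP)=\Phi(P)-(1-r)\,\partial_rU(P)+o(1-r).
\]
Since $U(rP)\in D$, it follows that $N(\Phi(P))\cdot\partial_rU(P)\le0$.

For the converse implications, by Theorem \ref{main} it suffices to prove
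$\Lambda(P,\nu)\ge0$ when $(Q,\nu)$ is concave, $Q=\Phi(P)$, and $\gamma$ is
Lipschitz at $Q$. Choose positively oriented coordinates $(p_1,p_2)$ with
origin $Q$, in which $D$ lies locally above a Lipschitz graph. The negative
$p_2$-axis is locally outside $D$, so $\nu_2>0$ by \eqref{halfdisk}. Hence
$p\mapsto(p_1,\nu\cdot p)$ is a linear map of positive determinant. Near the
origin it transforms $D$ into the region above the graph of a Lipschitz
function $\psi$, with $\psi(0)=0$ and $\psi<0$ elsewhere. Fix $L$ larger than
the Lipschitz constant of $\psi$.

Let $u,v$ be the components of $U$ in these new coordinates, transplanted to
$H$ by a M\"obius map which sends $P$ to $0$. As $\Phi$ preserves orientation,
$u$ is strictly increasing on an interval around $0$, and $v=\psi(u)$ there.
This gives condition (i) of Proposition \ref{local}.

We check (ii). In case (a) we have $u_x>0$ almost everywhere on that interval.
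We take $\lambda=v_x/u_x$, and \eqref{ae} reads $u_x(v_y-\lambda u_y)\ge0$. In
case (b) we take $\lambda=\psi'(u(x))$. Then $v_x=\lambda u_x$ almost
everywhere, and the hypothesis reads $v_y-\lambda u_y\ge0$.

By Proposition \ref{local}, $\nu\cdot U$ has no local maximum at $P$. By Lemma
\ref{hopf}, $\Lambda(P,\nu)\ge0$.
\end{proof}

\section{Variations upon Theorem \ref{main}}\label{variations}

For polygons the criterion reduces to finitely many inequalities. They are a
closed form of the cone condition of \cite{KADKLS}, imposed at the reflex
vertices only, that is, at those with interior angle greater than $\pi$.

\begin{corollary}\label{polygon}
Let $\Phi$ be any homeomorphism of $\partial B$ onto a polygon. Then $U$ is
invertible if and only if, for every reflex vertex $Q=\Phi(P)$, the integral
\[
X=\int_{\partial B}\frac{\Phi(\zeta)-Q}{|\zeta-P|^2}\,|d\zeta|
\]
converges absolutely and satisfies $X\cdot N_1\ge0$ and $X\cdot N_2\ge0$,
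where $N_1,N_2$ are the inner normals of the two sides which meet at $Q$.
\end{corollary}

\begin{proof}
The concave pairs are those in which $Q$ is a reflex vertex and
$\nu=c_1N_1+c_2N_2$ with $c_1,c_2>0$. For such a $\nu$ we have
$|\Phi-Q|\le-C\,\nu\cdot(\Phi-Q)$ near $P$. So $\Lambda(P,\nu)$ is finite
exactly when $X$ converges absolutely, and then $\pi\Lambda(P,\nu)=X\cdot\nu$.
\end{proof}

The results of \cite{K1,K2} allow $\Phi$ to be a \emph{weak homeomorphism}.
This means that $\Phi(e^{i\theta})=\Phi_0(e^{i\varphi(\theta)})$, where
$\Phi_0:\partial B\to\gamma$ is a homeomorphism and $\varphi$ is continuous
and nondecreasing, with $\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$. They are
contained in the following statement.

\begin{theorem}\label{weak}
Let $\Phi$ be a weak homeomorphism onto a simple closed curve. Then $U$ is a
diffeomorphism of $B$ onto $D$ if and only if, for every concave pair
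$(Q,\nu)$, there is $P\in\Phi^{-1}(Q)$ such that $\Lambda(P,\nu)\ge0$.
\end{theorem}

\begin{proof}
Extend $\Phi_0$ to a homeomorphism $\Psi_0:\overline B\to\overline D$, and put
\[
\Psi(re^{i\theta})=\Psi_0\big(re^{i(r\varphi(\theta)+(1-r)\theta)}\big).
\]
This continuous map equals $\Phi$ on $\partial B$ and is a homeomorphism of
$B$ onto $D$. Since $U$ is constant on its fibres, $U=W\circ\Psi$, where
$W\in C(\overline D;\R^2)$ is the identity on $\gamma$. By compactness,
$\nu\cdot W$ has a local maximum at $Q$ if and only if $\nu\cdot U$ has one at
every point of $\Phi^{-1}(Q)$. By Lemma \ref{hopf}, the stated condition is
therefore \eqref{nomax}. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

Finally, let $\Omega$ and $D$ be bounded domains, each bounded by finitely
many disjoint simple closed curves. Let $\sigma$ be a measurable matrix field
on $\Omega$, not necessarily symmetric, which is bounded and uniformly
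positive definite. We consider mappings
$U\in W^{1,2}_{\rm loc}(\Omega;\R^2)\cap C(\overline\Omega;\R^2)$ whose
components are weak solutions of
\begin{equation}\label{sigma}
\operatorname{div}(\sigma\nabla u)=0 .
\end{equation}
Theorem \ref{an} was extended to H\"older continuous $\sigma$, in the disk, in
\cite{AN21}. For harmonic mappings of multiply connected domains we refer to
\cite{DH}, and to \cite{KZ}, where both Kneser's inclusion criterion and a
Jacobian criterion for smooth data are established. The next theorem needs no
regularity of the coefficients, of the boundaries or of the data.

\begin{theorem}\label{general}
Let $U$ be as above, and suppose that $\Phi=U|_{\partial\Omega}$ is the
restriction of some homeomorphism $\Psi:\overline\Omega\to\overline D$. Then
$U$ is a homeomorphism of $\overline\Omega$ onto $\overline D$ if and only if
there is no concave pair $(Q,\nu)$ such that $\nu\cdot U$ has a local maximum
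at $\Phi^{-1}(Q)$.
\end{theorem}

\begin{proof}
We use the following classical facts, see \cite{AM} and
\cite[Section 2]{AN18}. On each disk in $\Omega$, a solution $u$ of
\eqref{sigma} has a stream function $\tilde u$, whose gradient is
$\sigma\nabla u$ rotated counterclockwise by a right angle. Moreover
$u+i\tilde u$ is a holomorphic function composed with a sense preserving
homeomorphism. So a nonconstant solution is pseudoharmonic, and $u+i\tilde u$
is injective near every point which is not a saddle.

Theorem \ref{topological} thus applies to $W=U\circ\Psi^{-1}$. In view of
Lemma \ref{monodromy}, it remains to show that $U$ is locally injective if no
$\nu\cdot U$ has a saddle. This is \cite[Theorem 3]{AN01}, and we include a
short proof.

Near $z_0\in\Omega$, let $\tilde U$ be the pair of stream functions of the
components of $U$, and put $f_\nu=\nu\cdot U+i\,\nu\cdot\tilde U$. Given
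$\nu_0$, choose a disk $B_0$ centred at $z_0$ such that $f_{\nu_0}$ is
injective on $\overline{B_0}$. For $(\nu,z)$ near $(\nu_0,z_0)$ we have
$\deg(f_\nu,B_0,f_\nu(z))=1$, so $f_\nu$ takes the value $f_\nu(z)$ only once
in $B_0$. By compactness of the set of unit vectors, all the $f_\nu$ are
injective in one neighbourhood of $z_0$. If $U(z)=U(z')$ for two points of
this neighbourhood, choose $\nu$ orthogonal to $\tilde U(z)-\tilde U(z')$.
Then $f_\nu(z)=f_\nu(z')$, and $z=z'$.
\end{proof}

\section{The counterexamples}\label{examples}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(a)}]
Consider the harmonic mapping
\[
U(x,y)=\big(2y(1-x),\ x^2-y^2-x\big).
\]
It is not injective, because $U(x,0)=(0,x^2-x)$. We compute
\[
\det DU=4x^2+4y^2-6x+2 .
\]
On $\partial B$ this equals $6(1-x)$, which is positive except at $(1,0)$.

With $c=\cos\theta$, the boundary values are
\[
\Phi=(\phi_1,\phi_2)=\big(2(1-c)\sin\theta,\ 2c^2-c-1\big).
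\]
The first component has the sign of $\sin\theta$ and vanishes only for
$\theta=0,\pi$, where $\phi_2=0,2$ respectively. So two distinct points with
the same image would lie on the same open half circle, and their cosines would
satisfy $c\ne c'$ and $c+c'=1/2$. Both cosines would then belong to
$(-1/2,1)$. But on this interval $\phi_1^2=4(1-c)^3(1+c)$ is strictly
decreasing. Hence $\Phi$ is injective.

The highest point $(0,2)$ of the curve is passed from right to left, so $\Phi$
preserves orientation. Near $\theta=0$ we have $\phi_1\sim\theta^3$ and
$\phi_2\sim-\frac32\theta^2$, and $D$ contains the open segment from $(0,0)$
to $(0,2)$. Thus the origin is an inward cusp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(b)}]
We construct a non-convex curve almost all of whose length lies on strictly
convex arcs, and we run through each of these arcs very fast.

\smallskip
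\emph{The curve.} Let $E\subset[0,2\pi]$ be the middle thirds Cantor set,
$\kappa$ the Cantor probability measure on it, and $A_1,A_2,\dots$ its gaps.
Let $\rho$ be a positive $2\pi$-periodic solution of
$\rho''=\frac1{2\pi}-\kappa$. Then $\gamma(t)=e^{it}/\rho(t)$ is a simple
closed curve of class $C^{1,\alpha}$, with $\alpha=\log2/\log3$. Let $N(t)$ be
its inner normal. We have
\begin{equation}\label{duhamel}
\rho(s)-\rho(t)\cos(s-t)-\rho'(t)\sin(s-t)
=\int_t^s\sin(s-\tau)\,(\rho+\rho'')(d\tau),
\end{equation}
and the left side equals
$\rho(s)\sqrt{\rho(t)^2+\rho'(t)^2}\;N(t)\cdot(\gamma(s)-\gamma(t))$. Each gap
has length less than $\pi$, and $\rho+\rho''>0$ on it. Hence there are
constants $c_k>0$ such that
\begin{equation}\label{convexarc}
N(t)\cdot(\gamma(s)-\gamma(t))\ge c_k(s-t)^2
\qquad\text{for } s,t\in\overline{A_k}.
\end{equation}

Now let $[t_0-h,t_0+h]$, with $h=\pi3^{-n}$, be one of the intervals left at
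the $n$-th stage of the construction of $E$. By \eqref{duhamel}, with positive
constants $c,C$ independent of $n$,
\[
\rho(t_0-h)+\rho(t_0+h)-2\rho(t_0)\cos h\le Ch^2-c\,h\,2^{-n}.
\]
The right side is negative for large $n$. This means that the chord joining
$\gamma(t_0-h)$ to $\gamma(t_0+h)$ meets the ray through $\gamma(t_0)$ outside
$\overline D$. Since $t_0\pm h\in E$, we can choose a probability measure
$\mu_0$, mostly concentrated near these two points, such that
\[
\mu_0\ll\kappa,\qquad \mu_0\ge c_0\kappa\ \text{ with } c_0>0,\qquad
\int\gamma\,d\mu_0\notin\overline D .
\]

\smallskip
\emph{The parametrization.} Let $m_k$ be the uniform probability measure on
$A_k$. Given $\varepsilon_k>0$ with $\varepsilon=\sum\varepsilon_k\le1$, put
\[
\mu=(2\pi-\varepsilon)\mu_0+\sum_k\varepsilon_km_k,\qquad
\theta(t)=\mu([0,t]),\qquad \Phi(e^{i\theta(t)})=\gamma(t).
\]
Then $\Phi$ is an orientation preserving homeomorphism. If $\varepsilon$ is
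small, the point $U(0)=\frac1{2\pi}\int\gamma\,d\mu$ lies outside
$\overline D$, so $U$ is not invertible.

From now on we regard $\Phi$ as a function of $\theta$. It is smooth on each
interval $J_k=\theta(A_k)$, whose length is $\varepsilon_k$. The complement of
$\bigcup J_k$ is mapped onto a set of zero length. Hence $\Phi$ is absolutely
continuous, and $\Phi'=0$ almost everywhere on that complement. Since
$\partial_rU$ has finite limits almost everywhere, $\det DU=0$ almost
everywhere there. It remains to make $\det DU$ positive on each $J_k$.

\smallskip
\emph{The Jacobian.} Let $x_k$ be the value of the Cantor function on $A_k$,
and let $d$ be the distance in $\R/\mathbb Z$. On the circle we have
$\operatorname{dist}(J_j,J_k)\ge c_0\,d(x_j,x_k)$. The gaps of generation $n$
have length $2\pi3^{-n}$ and correspond to the odd multiples of $2^{-n}$.
Therefore, for each $k$,
\[
S_k:=\sum_{j\ne k}\frac{|A_j|}{d(x_j,x_k)}<\infty,
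\]
because generation $n$ contributes $O(n(2/3)^n)$. These sums do not depend on
the numbers $\varepsilon_j$.

Let $\theta\in J_k$, and let $N$ be the inner normal at $\Phi(\theta)$. By
Lemma \ref{hopf}, applied to $-N\cdot(U-\Phi(\theta))$,
\[
\det DU(e^{i\theta})=\frac{|\Phi'(\theta)|}\pi\int_{\theta-\pi}^{\theta+\pi}
\frac{N\cdot(\Phi(\tau)-\Phi(\theta))}{|e^{i\tau}-e^{i\theta}|^2}\,d\tau .
\]
By \eqref{convexarc}, the interval $J_k$ contributes at least
$c_k|A_k|^2/\varepsilon_k$ to this integral. Let $\theta_+$ be the right end
of $J_k$. For $\theta_+<\tau<\theta+\pi$, by \eqref{convexarc} again, the
numerator is at least $-\int_{\theta_+}^\tau|\Phi'|$. By Fubini's theorem, the
contribution of this range is at least
\[
-\frac{\pi^2}4\int_{\theta_+}^{\theta+\pi}
\frac{|\Phi'(\tau)|}{\tau-\theta_+}\,d\tau
\ge-C\sum_{j\ne k}\frac{|A_j|}{\operatorname{dist}(J_j,J_k)}
\ge-\frac C{c_0}\,S_k,
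\]
where $C$ depends only on $\gamma$. The same bound holds to the left of $J_k$.
So $\det DU>0$ on every $J_k$, provided that we also choose
$\varepsilon_k<c_0c_k|A_k|^2/(2CS_k)$ for all $k$.
\end{proof}

\begin{remark}
For a piecewise $C^1$ curve, and $\Phi'\ne0$ almost everywhere, Theorem
\ref{jacobian} shows that inward cusps are the only obstruction to the
sufficiency of \eqref{ae}. We have not determined the exact class of
rectifiable curves for which \eqref{ae} alone suffices for such $\Phi$. In
particular, we do not know whether it contains all chord-arc curves.
\end{remark}

\end{document}
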